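\documentclass[11pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Open problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\title{Coarse Hamiltonicity of expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
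A cycle is \emph{$R$-dense} in a graph if it passes within distance $R$ of every vertex. Georgakopoulos used dense cycles to define two large-scale versions of Hamiltonicity, a weak one and an asymptotic one, and asked if expanders have these properties even when their expansion is too small to force a Hamilton cycle.

We answer both questions. First, we prove that every graph with vertex expansion at least $\eps$ has an $O(\eps^{-1}\log(2/\eps))$-dense cycle, whatever its order and its degrees. This bound is optimal up to the logarithm. Second, we show that expanders of bounded degree are asymptotically Hamiltonian, while general expanders are not. In particular, all large bounded-degree expanders contain induced cycles of linear length.
\end{abstract}

\maketitle

\section{Introduction}

Expansion is one of the few known reasons for a sparse graph to be Hamiltonian. The expansion has to be strong, though: attaching a single leaf to a graph destroys all of its Hamilton cycles and leaves it an expander. Such obstructions are local, and they disappear if the cycle is only required to pass near every vertex. One may then ask if an expander can contain an obstruction that remains visible at every scale.

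To make this precise, say that a cycle $\cC$ in a graph $G$ is \emph{$R$-dense} if every vertex of $G$ is at distance at most $R$ from $\cC$. It is \emph{$(d,D)$-injective} if, whenever two vertices of $\cC$ are at distance at most $d$ in $G$, one of the two arcs of $\cC$ between them has diameter at most $D$ in $G$. Following Georgakopoulos~\cite{Geo26}, we regard a single vertex as a trivial cycle, and we call a family of graphs
\begin{itemize}
\item \emph{weakly Hamiltonian} if there is $R$ such that each of its members has an $R$-dense cycle, and
\item \emph{asymptotically Hamiltonian} if, for every $d$, there are $R$ and $D$ such that each of its members has an $R$-dense $(d,D)$-injective cycle.
\end{itemize}
The second property implies the first and is invariant under quasi-isometries~\cite{Geo26}.

\subsection{Previous work on cycles in expanders}

Two notions of expansion appear in this paper. Write $N(X)$ for the external neighbourhood of a vertex set $X$. For $\eps\in(0,1]$, an $n$-vertex graph is \emph{$\eps$-expanding} if $|N(X)|\ge\eps|X|$ whenever $|X|\le n/2$. For $C>0$, it is a \emph{$C$-expander} if
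\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} $|N(X)|\ge C|X|$ whenever $|X|<n/(2C)$, and
\item\label{A2} every two disjoint sets of at least $n/(2C)$ vertices are joined by an edge.
\end{enumerate}
The first notion is the more general one, see Lemma~\ref{lem:compare}.

Improving on a criterion of Hefetz, Krivelevich and Szab\'o~\cite{HKS09}, Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS24} proved that $C$-expanders are Hamiltonian once $C$ exceeds an absolute constant. Much weaker expansion has been handled for regular graphs of large degree, see~\cite{BJ26,LLMT26}. Without degree assumptions, $\eps$-expanding graphs are known to contain cycles of linear length~\cite{Kri19} and cycles of many different lengths~\cite{FK21}, but these results do not say how the cycles are spread over the graph. Concerning induced subgraphs, Dragani\'c and Keevash~\cite{DK25} found induced paths of linear length in bounded-degree regular graphs with sufficiently strong spectral expansion.

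Georgakopoulos~\cite[Problem~1.9]{Geo26} asked whether, for \emph{every} $C$, the family of $C$-expanders is asymptotically Hamiltonian, and whether it is weakly Hamiltonian. In case of a positive answer to the latter question, he also asked how the best value of $R$ depends on the expansion~\cite[Problem~1.10]{Geo26}.

\subsection{Our contributions}

\subsubsection{Dense cycles in general expanders}

Our first result applies to all expanding graphs. The degrees are unrestricted and $\eps$ may depend on the number of vertices.

\begin{theorem}\label{thm:weak}
For every $\eps\in(0,1]$, every $\eps$-expanding graph contains an $R$-dense cycle with
\[R=\frac{210}{\eps}\log\frac{2}{\eps}.\]
Unless the graph is a tree, this cycle can be chosen to be non-trivial.
\end{theorem}

Together with Lemma~\ref{lem:compare}, this answers the question on weak Hamiltonicity.

\begin{corollary}\label{cor:weak}
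For every $C>0$, the family of $C$-expanders is weakly Hamiltonian. Moreover, the same value of $R$ works for all $C\ge1$.
\end{corollary}

When $C<1$, condition~\ref{A1} also concerns sets with more than $n/2$ vertices and fails in all large graphs. The quantitative question is therefore naturally phrased for $\eps$-expanding graphs. Let $R(\eps)$ be the least $R$ such that all of them have an $R$-dense cycle. The path on $2\lfloor1/\eps\rfloor+1$ vertices is $\eps$-expanding, so $R(\eps)\ge\lfloor1/\eps\rfloor$. Hence, Theorem~\ref{thm:weak} determines $R(\eps)$ up to a logarithmic factor, which we were not able to remove.

\begin{problem}
Is $R(\eps)=O(1/\eps)$?
\end{problem}

\subsubsection{Asymptotic Hamiltonicity of bounded-degree expanders}

If the degrees are bounded, the cycle can also be kept away from itself.

\begin{theorem}\label{thm:asymptotic}
There is an absolute constant $c>0$ with the following property. Fix $\eps\in(0,1]$ and integers $\Delta\ge2$, $d\ge1$, and set
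\[R=\frac{c}{\eps}\log\frac{\Delta^d}{\eps}\qquad\text{and}\qquad D=\frac{c\Delta^3}{\eps^3}\log\frac{\Delta^d}{\eps}.\]
Then, every $\eps$-expanding graph $G$ of maximum degree at most $\Delta$ has an induced $R$-dense cycle $\cC$ such that any two vertices of $\cC$ at distance at most $d$ in $G$ are at distance at most $D$ in $\cC$. In particular, these graphs form an asymptotically Hamiltonian family.
\end{theorem}

Since a ball of radius $R$ has at most $\Delta^{R+1}$ vertices, the case $d=1$ gives the following statement.

\begin{corollary}\label{cor:induced}
For all $\eps\in(0,1]$ and $\Delta\ge2$, there is $\alpha>0$ such that every $\eps$-expanding graph with $n$ vertices and maximum degree at most $\Delta$ has an induced cycle on at least $\alpha n$ vertices.
\end{corollary}

Thus, the linear bound from~\cite{DK25} holds under arbitrarily weak constant expansion, although with a much worse dependence on the degree.

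\subsubsection{An obstruction in unbounded degree}

The bound on the degrees in Theorem~\ref{thm:asymptotic} cannot be dropped, however large the expansion is.

\begin{proposition}\label{prop:example}
For every $C>1$ and every integer $t\ge1$, there is a $C$-expander on $O_C((C+2)^t)$ vertices which has no $R$-dense $(1,D)$-injective cycle with $R+D<t$. In particular, the family of $C$-expanders is not asymptotically Hamiltonian.
\end{proposition}

This answers the remaining part of~\cite[Problem~1.9]{Geo26}. It also shows that $R+D$ must grow at least logarithmically with $\Delta$ in Theorem~\ref{thm:asymptotic}.

\subsection{Outline of the proofs}

Both main proofs start from a maximal set of vertices that are pairwise far apart, called \emph{centres}, and look for a cycle passing near each of them. They also share one tool. We give every vertex set a \emph{cost}, which charges for its boundary and gives a small discount for its interior, and we call a cheapest superset of a set its \emph{closure}. Deleting a cheap closure leaves an expanding graph (Lemma~\ref{lem:outside}), and the closure of a well-separated family of small sets stays close to these sets (Lemma~\ref{lem:local}). Closures are a variant of the familiar operation of trimming an expander, see for example~\cite{SW19}.

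\subsubsection{Dense cycles}

We place a short path near each centre and merge these paths one at a time. Throughout, the paths lie in a closure and have their endpoints on its boundary. When $k$ paths remain, two of them can be connected using $O(\eps^{-1}\log(\e n/k))$ new vertices, and these quantities have a small sum. The danger is that a new connection could trap some other endpoint. To prevent this, we take a new closure and move all endpoints to its boundary by Menger's theorem. The Hall-type inequality that makes this possible plays a role similar to that of the invariant of Friedman and Pippenger~\cite{FP87}.

\subsubsection{Injective cycles}

Menger's theorem gives no control on the distances between paths, so Theorem~\ref{thm:asymptotic} needs a different argument. We connect the centres by random walks of bounded length, in the spirit of Broder, Frieze and Upfal~\cite{BFU94}. These walks are congested near the centres, and we use a closure to keep each walk away from the congested regions of all centres other than its endpoints. The Lov\'asz Local Lemma then selects walks that are far from each other and define a $C$-expander on the centres, and we conclude by the theorem from~\cite{DMMPS24}. The local lemma was used to select non-adjacent paths from a flow by Korhonen and Lokshtanov~\cite{KL24}, to preserve expansion through events indexed by connected sets in~\cite{BL06,FM99}, and to select subgraphs to which~\cite{DMMPS24} applies by Lichev and Sanhueza-Matamala~\cite{LS24}.

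\subsection{Plan of the paper}

Section~\ref{sec:prelims} collects standard tools and notation, and Section~\ref{sec:closures} develops the properties of closures. Theorem~\ref{thm:weak} is proved in Section~\ref{sec:weak}, Theorem~\ref{thm:asymptotic} in Section~\ref{sec:asymptotic} and Proposition~\ref{prop:example} in Section~\ref{sec:example}.

\section{Preliminaries}\label{sec:prelims}

The first three results below are needed only for Theorem~\ref{thm:asymptotic}.

\begin{theorem}[see~\cite{DMMPS24}]\label{thm:DMMPS}
For every sufficiently large $C$, every $C$-expander on at least three vertices is Hamiltonian.
\end{theorem}

\begin{lemma}[Cheeger's inequality, see~\cite{SJ89}]\label{lem:cheeger}
Let $P$ be a symmetric stochastic matrix indexed by a finite set $U$. Suppose that $\sum_{u\in S,\,v\notin S}P(u,v)\ge\phi|S|$ for all $S\subseteq U$ with $|S|\le|U|/2$. Then, the second largest eigenvalue of $P$ is at most $1-\phi^2/2$.
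\end{lemma}

We use the Lov\'asz Local Lemma in the following form.

\begin{lemma}\label{lem:LLL}
Let $(\xi_x)_{x\in I}$ be finitely many independent random variables. Consider a finite family of events, where each event $\cE$ is determined by the variables indexed by a non-empty set $\supp(\cE)\subseteq I$. Suppose that, for every $x\in I$,
\begin{equation}\label{eq:LLL}
\sum_{\cE:\,x\in\supp(\cE)}2^{|\supp(\cE)|}\,\mathbb P(\cE)\le\frac12.
\end{equation}
Then, with positive probability, none of the events occurs.
\end{lemma}
\begin{proof}
Set $z_\cE=2^{|\supp(\cE)|}\mathbb P(\cE)$. By~\eqref{eq:LLL}, the product of $1-z_{\cE'}$ over the events $\cE'$ whose support contains a given index is at least $1/2$. Hence, the product over the events whose support meets $\supp(\cE)$ is at least $2^{-|\supp(\cE)|}$, and the general local lemma~\cite[Lemma~5.1.1]{AS16} applies.
\end{proof}

Next, we compare the two notions of expansion.

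\begin{lemma}\label{lem:compare}
Every $C$-expander is $\min(C,1/12)$-expanding.
\end{lemma}
\begin{proof}
By~\ref{A1}, it is enough to consider sets $X$ with $n/(2C)\le|X|\le n/2$; in particular, $C\ge1$. Then, \ref{A2} gives $|N(X)|>n/2-n/(2C)\ge0$, which suffices if $C\ge2$ or $n\le24$. Otherwise, we apply~\ref{A1} to a subset of $X$ of size $\lceil n/(2C)\rceil-1$ and get
\[|X|+|N(X)|\ge(C+1)\Big(\frac{n}{2C}-1\Big)\ge\frac{3n}{4}-3,\]
so $|N(X)|\ge n/8$.
\end{proof}

An \emph{$r$-net} is an inclusion-maximal set of vertices at pairwise distance more than $2r$. We call its elements \emph{centres}. Every vertex is within distance $2r$ of a centre, and the balls $B(x,r)$ of radius $r$ around the centres are disjoint.

\begin{lemma}\label{lem:net}
Consider an $r$-net of size $h\ge2$ in an $\eps$-expanding graph on $n$ vertices. Then, $|B(x,j)|\ge\e^{\eps j/2}$ for every centre $x$ and every integer $j\in[0,r]$. In particular, $n\ge h\e^{\eps r/2}$.
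\end{lemma}
\begin{proof}
A ball of radius $j$ with at most $n/2$ vertices has at least $(1+\eps)^j\ge\e^{\eps j/2}$ vertices. One of the disjoint balls $B(x,r)$ has at most $n/2$ vertices, so $\e^{\eps r/2}\le n/2$, and the bound holds for larger balls as well.
\end{proof}

\subsection{Notation and terminology}

Graphs are finite and simple, and logarithms are natural unless a base is indicated. For a vertex set $X$, we write $N[X]=X\cup N(X)$, and $B(X,j)$ is the set of vertices at distance at most $j$ from $X$. Distances and neighbourhoods refer to the graph $G$ unless another graph is specified. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph. If the maximum degree is at most $\Delta$, where $\Delta\ge2$, then $|B(X,j)|\le\Delta^{j+1}|X|$. Also, each vertex then lies in at most $\Delta^{2k}$ connected sets of size $k$, since such a set can be traversed by a walk of length less than $2k$.

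\section{Closures in expanding graphs}\label{sec:closures}

In this section, $G=(V,E)$ is an $\eps$-expanding graph on $n$ vertices. From now on, we write $\delta=\eps/2$, and we note that
\begin{equation}\label{eq:ratio}
\frac{1+\delta}{1+\eps}\le1-\frac{\eps}{4}.
\end{equation}

\begin{definition}[Closure]
The \emph{interior} $A^\circ$ of a set $A\subseteq V$ consists of the vertices of $A$ with no neighbour outside $A$, and the \emph{boundary} of $A$ is $\partial A=A\setminus A^\circ$. We set
\[\cost(A)=|\partial A|-\delta|A^\circ|=|A|-(1+\delta)|A^\circ|.\]
Given $Z\subseteq V$ with $|Z|\le n/2$, a \emph{closure} of $Z$ is a set of minimum cost among the sets $A\supseteq Z$ with $|A|\le n/2$. A closure is \emph{cheap} if its cost is at most $\eps^2n/128$.
\end{definition}

Adding a vertex to a set increases its cost by at most $1$. Moreover, if $|A|\le n/2$, then $|A|\ge|N[A^\circ]|\ge(1+\eps)|A^\circ|$, and~\eqref{eq:ratio} yields
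\begin{equation}\label{eq:cost}
\eps|A|/4\le\cost(A)\le|A|.
\end{equation}
In particular, a cheap closure has at most $\eps n/32$ vertices. Our first lemma says that sets keep expanding when a cheap closure is removed, and that each boundary vertex contributes one additional neighbour.

\begin{lemma}\label{lem:outside}
Let $A$ be a cheap closure of some set. Then, for every $Y\subseteq V\setminus A^\circ$ with $|Y|\le n/2$,
\[|N(Y)\setminus A|\ge|Y\cap A|+\delta|Y|.\]
In particular, $G-A$ is $\delta$-expanding.
\end{lemma}
\begin{proof}
If $|Y|>n/8$, then $\delta|Y|\ge\eps n/16\ge2|A|$, and so $|N(Y)\setminus A|\ge\eps|Y|-|A|\ge|A|+\delta|Y|$.

Suppose that $|Y|\le n/8$ and set $A'=A\cup N[Y]$. If $|A'|>n/2$, then
\[|N(Y)\setminus A|>n/2-|A|-|Y|>n/4\ge2|Y|,\]
which is enough. Otherwise, $\cost(A')\ge\cost(A)$ because $A$ is a closure. The interior of $A'$ contains the disjoint sets $A^\circ$ and $Y$, so
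\[0\le\cost(A')-\cost(A)\le|Y\setminus A|+|N(Y)\setminus A|-(1+\delta)|Y|.\]
This rearranges to the required inequality.
\end{proof}

The second lemma shows that small sets which are far apart do not interact when we pass to a closure. It is important that the required distance does not depend on the number of sets.

\begin{lemma}\label{lem:local}
Fix $t\ge1$ and an integer $\rho>10\eps^{-1}\log(4t/\eps)$. Let $Z_1,\ldots,Z_h$ be connected sets of size at most $t$ at pairwise distance more than $2\rho$, where $ht\le n/2$. Let $A$ be a closure of $Z=Z_1\cup\dots\cup Z_h$. Then, the vertex sets of the components of $G[A]$ can be listed as $K_1,\ldots,K_h$ so that, for every $i$,
\[Z_i\subseteq K_i\subseteq B(Z_i,\rho)\qquad\text{and}\qquad|K_i|\le4t/\eps.\]
\end{lemma}
\begin{proof}
Let $K$ be the vertex set of a component of $G[A]$, and suppose that it contains $k$ of the sets $Z_i$. The cost is additive over disjoint sets with no edges between them. Hence, the minimality of $\cost(A)$ implies that
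\begin{equation}\label{eq:shrink}
\cost(K)\le\cost(K')\quad\text{whenever }Z\cap K\subseteq K'\subseteq K.
\end{equation}
Taking $K'=Z\cap K$ and using~\eqref{eq:cost}, we get $|K|\le4kt/\eps$. In particular, $k\ge1$.

For $j\ge0$, let $a_j$ be the number of vertices of $K$ at distance at least $j$ from $Z$. We show that these numbers decay geometrically. Set $K'=K\cap B(Z,j)$ and $X=K^\circ\setminus B(Z,j)$. Every vertex of $K^\circ$ at distance less than $j$ from $Z$ is in the interior of $K'$, so~\eqref{eq:shrink} gives
\[a_{j+1}=|K|-|K'|\le(1+\delta)(a_j-a_{j+1}+|X|).\]
All vertices of $N[X]$ are counted by $a_j$, so $(1+\eps)|X|\le a_j$. By~\eqref{eq:ratio}, it follows that $(2+\delta)a_{j+1}\le(2+\delta-\eps/4)a_j$, and hence $a_{j+1}\le(1-\eps/10)a_j$. Therefore,
\begin{equation}\label{eq:decay}
a_\rho\le\e^{-\eps\rho/10}\cdot4kt/\eps<k.
\end{equation}

Suppose that $K\not\subseteq B(Z_i,\rho)$ for each of the $k$ sets $Z_i\subseteq K$. Since $K$ is connected, for each of them it contains a vertex at distance exactly $\rho$ from $Z_i$. Such a vertex is at distance more than $\rho$ from all the other sets. Thus, these $k$ vertices are distinct and counted by $a_\rho$, contradicting~\eqref{eq:decay}. We conclude that $Z_i\subseteq K\subseteq B(Z_i,\rho)$ for some $i$. This forces $k=1$, and the lemma follows.
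\end{proof}

\section{\texorpdfstring{Dense cycles: proof of Theorem~\ref{thm:weak}}{Dense cycles}}\label{sec:weak}

Again, let $G$ be an $\eps$-expanding graph on $n$ vertices.

\subsection{Connecting and moving endpoints}

We derive two consequences of Lemma~\ref{lem:outside}. The first provides short connections outside a closure. For $k\in\{1,\ldots,n\}$, set
\[\ell_k=5\eps^{-1}\log(\e n/k).\]

\begin{lemma}\label{lem:connect}
Let $A$ be a cheap closure, and let $E_1,E_2\subseteq\partial A$ be disjoint sets of size at least $k/2$. Then, there is a path from $E_1$ to $E_2$ with at least one and at most $\ell_k$ internal vertices, all of which lie outside $A$.
\end{lemma}
\begin{proof}
Let $q$ be the least integer with $(1+\delta)^q>n/k$. Define $Y_0=E_1$ and $Y_{i+1}=Y_i\cup(N(Y_i)\setminus A)$ for $i\ge0$. By Lemma~\ref{lem:outside}, $|Y_{i+1}|\ge(1+\delta)|Y_i|$ as long as $|Y_i|\le n/2$, so $|Y_q|>n/2$. The same holds when we start from $E_2$. The two resulting sets intersect, necessarily outside $A$. This gives a path of the required form with at most $2q-1$ internal vertices. Finally, $\log(1+\delta)\ge2\eps/5$, so $2q-1\le5\eps^{-1}\log(n/k)+1\le\ell_k$.
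\end{proof}

The second allows us to move endpoints to the boundary of any larger set.

\begin{lemma}\label{lem:push}
Let $A$ be a cheap closure, let $A'\supseteq A$ satisfy $|A'|\le n/2$, and let $F\subseteq\partial A$. Then, there are vertex-disjoint (possibly trivial) paths $(L_v)_{v\in F}$ in $G[A']$ such that $L_v$ starts at $v$, ends in $\partial A'$ and meets $A$ only in $v$.
\end{lemma}
\begin{proof}
Set $H=G[F\cup(A'\setminus A)]$. By Menger's theorem, it suffices to show that every set $S\subseteq V(H)$ meeting all paths from $F$ to $\partial A'$ in $H$ has size at least $|F|$. Let $Y$ be the set of vertices reachable from $F\setminus S$ in $H-S$. Then, $Y$ avoids $\partial A'$, so $N(Y)\setminus A\subseteq A'\setminus A$. By the definition of $Y$, this gives $N(Y)\setminus A\subseteq S\setminus F$. Moreover, $Y\cap A=F\setminus S\subseteq\partial A$ and $|Y|\le n/2$. Lemma~\ref{lem:outside} now yields $|S\setminus F|\ge|F\setminus S|$, that is, $|S|\ge|F|$.
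\end{proof}

\subsection{Merging the paths}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Set
\[t=\lfloor1/\eps\rfloor+2,\qquad\rho=\lfloor10\eps^{-1}\log(4t/\eps)\rfloor+1,\qquad r=\lceil50\eps^{-1}\log(2/\eps)\rceil.\]
Using $t\le3/\eps$ and $4t/\eps\le(2/\eps)^4$, we see that $t+\rho\le r$. Also, $4r\le R$. Fix an $r$-net $\{x_1,\ldots,x_h\}$. If $h=1$, then $G$ has diameter at most $4r$ and every cycle is $R$-dense, so we assume that $h\ge2$.

By Lemma~\ref{lem:net}, $n/h\ge(2/\eps)^{25}$. Since $h!\ge(h/\e)^h$ and $\log(\e^2y)\le2\sqrt y$ for $y\ge1$, we obtain
\begin{equation}\label{eq:budget}
ht+\sum_{k=1}^h\ell_k\le\frac{8h}{\eps}\log\frac{\e^2n}{h}\le\frac{16n}{\eps}\sqrt{\frac hn}\le\frac{\eps^2n}{128}.
\end{equation}

For each $i$, choose a connected set $Z_i$ of size $t$ containing $x_i$. These sets are at pairwise distance more than $2r-2t\ge2\rho$. Let $A_h$ be a closure of their union, and let $K_1,\ldots,K_h$ be given by Lemma~\ref{lem:local}, so that $K_i\subseteq B(x_i,r)$. We have $|\partial K_i|\ge2$: otherwise, expansion would give $|K_i^\circ|\le1/\eps$, and hence $|K_i|<t$. Let $P_i$ be a path in $G[K_i]$ between two distinct vertices of $\partial K_i\subseteq\partial A_h$.

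\begin{claim}\label{cl:merge}
For every $k\in\{1,\ldots,h\}$, there are a closure $A_k$ and a family $\cP_k$ of $k$ vertex-disjoint paths in $G[A_k]$ such that
\begin{enumerate}[label=\textup{\textbf{B\arabic*}}]
\item\label{B1} $\cost(A_k)\le ht+\sum_{j=k+1}^h\ell_j$,
\item\label{B2} every path in $\cP_k$ has two distinct endpoints, both in $\partial A_k$, and
\item\label{B3} each of $P_1,\ldots,P_h$ is contained in a path in $\cP_k$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:merge}]
For $k=h$, take $\cP_h=\{P_1,\ldots,P_h\}$. Suppose that $A_k$ and $\cP_k$ have been found for some $k\ge2$. By~\ref{B1} and~\eqref{eq:budget}, the closure $A_k$ is cheap.

Let $F$ be the set of endpoints of the paths in $\cP_k$. Colour the endpoints of $\lfloor k/2\rfloor$ of the paths red and the other endpoints blue. Each colour appears at least $k/2$ times. By Lemma~\ref{lem:connect}, there is a path $Q$ from a red vertex to a blue vertex with at most $\ell_k$ internal vertices, all outside $A_k$. The set $A_k\cup V(Q)$ has at most $\eps n/32+\ell_k\le n/2$ vertices, and we let $A_{k-1}$ be a closure of it. Then, $\cost(A_{k-1})\le\cost(A_k)+\ell_k$, which gives~\ref{B1}.

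Apply Lemma~\ref{lem:push} with $A=A_k$ and $A'=A_{k-1}$, and give each path $L_v$ the colour of $v$. The path $Q$ starts on a red path and ends on a blue one. Hence, it has a subpath $Q'$ from a vertex $u'$ of a red path $L_u$ to a vertex $v'$ of a blue path $L_v$ whose internal vertices lie on none of the paths $(L_w)_{w\in F}$. Following $L_u$ from $u$ to $u'$, then $Q'$, and then $L_v$ from $v'$ to $v$, we connect two different members of $\cP_k$ through $A_{k-1}\setminus A_k$. At every other endpoint $w\in F\setminus\{u,v\}$, we append $L_w$. The result is a family $\cP_{k-1}$ of $k-1$ vertex-disjoint paths in $G[A_{k-1}]$ satisfying~\ref{B2} and~\ref{B3}.
\end{proof}

Finally, $A_1$ is cheap, so Lemma~\ref{lem:connect} with $k=1$ connects the two endpoints of the only path in $\cP_1$ through vertices outside $A_1$. We obtain a non-trivial cycle containing $P_1,\ldots,P_h$. It meets every ball $B(x_i,r)$ and is therefore $3r$-dense.
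\end{proof}

\section{\texorpdfstring{Injective cycles in bounded degree: proof of Theorem~\ref{thm:asymptotic}}{Injective cycles in bounded degree}}\label{sec:asymptotic}

The proof has four steps. We first isolate the congested region around each centre. Then, we define random routes between the centres which otherwise stay outside these regions. Next, we select routes that form an expander and are far from each other. In the last step, we turn a Hamilton cycle of this expander into the required cycle of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
Fix an absolute constant $C\ge3$ for which Theorem~\ref{thm:DMMPS} holds. Let $c_0\ge1$ be an absolute constant which is large in terms of $C$, and set
\[\Lambda=\Delta^d/\eps\ge2,\qquad\eta=\Lambda^{-c_0},\qquad m=\log(1/\eta)=c_0\log\Lambda.\]
The constants hidden in the $O(\cdot)$ notation below are absolute and do not depend on $c_0$. Thus, by increasing $c_0$, every quantity of the form $O(m^4\Lambda^{16}\eta)$ can be made as small as we wish, uniformly in $\Lambda$. Define
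\[s=\lceil8m/\eps\rceil,\qquad t=\eta^{-2},\qquad\rho=\lfloor10\eps^{-1}\log(4t/\eps)\rfloor+1,\qquad r=s+d+\rho.\]
Since $d=O(m)$, we have $r=O(m/\eps)$.

Let $n=|V(G)|$, and let $I$ be an $r$-net of size $h$. If $h\le2$, then a single centre is a $7r$-dense trivial cycle and we are done. Assume that $h\ge3$. By Lemma~\ref{lem:net}, each of the sets $S_x=B(x,s)$ with $x\in I$ has at least $\eta^{-4}$ vertices, and $h\le\eta^4n$.

\medskip
\noindent\emph{Step 1: Isolating the congested regions.}
Assign every vertex to its nearest centre, breaking ties according to a fixed order on $I$, and let $V_x$ be the set of vertices assigned to $x$. Then, $B(x,r)\subseteq V_x\subseteq B(x,2r)$, and every shortest path from a vertex of $V_x$ to $x$ stays in $V_x$. Fix a breadth-first search tree of $G[V_x]$ rooted at $x$. For $v\in V_x$, let $T_v$ be the path from $x$ to $v$ in this tree; it is a shortest path of $G$.

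Call $u\in V_x$ \emph{heavy} if it lies on $T_v$ for at least $\eta|S_x|$ vertices $v\in S_x$, and \emph{light} otherwise. The heavy vertices of $V_x$ form a subtree which contains $x$ and lies in $S_x$, and by double counting there are at most $(s+1)/\eta$ of them. Let $Z_x$ be the set of vertices within distance $d$ of this subtree. Then, $Z_x$ is connected, $Z_x\subseteq B(x,s+d)$ and $|Z_x|\le(s+1)\Delta^{d+1}/\eta\le t$. In particular, the sets $Z_x$ are at pairwise distance more than $2\rho$.

Let $A$ be a closure of $\bigcup_{x\in I}Z_x$ and set $U=V(G)\setminus A$. Since $\cost(A)\le ht\le\eta^2n$, this closure is cheap, and $G[U]$ is $\delta$-expanding by Lemma~\ref{lem:outside}. By Lemma~\ref{lem:local}, the components of $G[A]$ lie one in each of the balls $B(x,r)$ and have at most $4t/\eps\le\eta^{-4}/2$ vertices. Hence,
\begin{equation}\label{eq:survive}
|S_x\cap U|\ge|S_x|/2\quad\text{for every }x\in I.
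\end{equation}

\medskip
\noindent\emph{Step 2: Random routes.}
For $x\in I$, let $\mu_x$ be the mixture of the uniform distribution on $S_x\cap U$, with weight $1-\eta$, and the uniform distribution on $V_x\cap U$, with weight $\eta$. The supports of these distributions partition $U$. Setting $a=\eta\Delta^{-2r-1}$ and using~\eqref{eq:survive}, we get
\begin{equation}\label{eq:density}
a\le\sum_{x\in I}\mu_x(v)\le3\eta\quad\text{for every }v\in U.
\end{equation}

Consider the lazy random walk on $G[U]$ which moves to each neighbour with probability $1/(2\Delta)$. Its transition matrix $P$ is symmetric with non-negative eigenvalues. By Lemma~\ref{lem:cheeger} with $\phi=\delta/(2\Delta)$, its second eigenvalue $\lambda$ is at most $1-\eps^2/(32\Delta^2)$. Set
\[L=\Big\lceil\frac{16\Delta^2}{\eps^2}\log\frac1{a\eta}\Big\rceil\qquad\text{and}\qquad\ell=4r+2L.\]
Then, $\lambda^{2L}\le a\eta$ and $\ell=O(m\Delta^3/\eps^3)=O(m\Lambda^3)$.

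A \emph{half-route} from $x\in I$ is obtained by sampling $v_0$ according to $\mu_x$, following $T_{v_0}$ from $x$ to $v_0$, and then making $L$ steps of the lazy walk. Let $\nu_x=P^L\mu_x$ be the distribution of its last vertex, and let $\nu=\sum_{x\in I}\nu_x$. As $P$ is doubly stochastic, both bounds in~\eqref{eq:density} persist after any number of steps. In particular, $\nu(v)\ge a$ for all $v\in U$.

A \emph{route} from $x$ is sampled as follows. Run a half-route from $x$, and let $v$ be its last vertex. Choose a centre $y$, possibly equal to $x$, with probability $\nu_y(v)/\nu(v)$. Then, continue to $y$ along the reversal of a fresh half-route from $y$ conditioned to end at $v$. We call $x$ and $y$ the \emph{endpoints} of the route. The probability that a route from $x$ ends at $y$ is
\[W(x,y)=\sum_{v\in U}\frac{\nu_x(v)\nu_y(v)}{\nu(v)},\]
and we write $W(X,Y)=\sum_{x\in X,\,y\in Y}W(x,y)$.

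\begin{claim}\label{cl:routes}
The following properties hold.
\begin{enumerate}[label=\textup{\textbf{C\arabic*}}]
\item\label{C1} Every route has at most $\ell$ steps, and it meets $Z_z$ only if $z$ is one of its endpoints.
\item\label{C2} For every light vertex $u$, $\sum_{x\in I}\mathbb P(\text{a route from $x$ visits $u$})\le3\ell\eta$.
\item\label{C3} For all $X,Y\subseteq I$, $\big|W(X,Y)-|X||Y|/h\big|\le\eta\sqrt{|X||Y|}$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:routes}]
A route with endpoints $x,y$ has at most $2(2r+L)$ steps and stays in $V_x\cup U\cup V_y$, while $Z_z\subseteq V_z\setminus U$. This shows~\ref{C1}.

For~\ref{C2}, suppose that $u\in V_z$. The initial path $T_{v_0}$ of a half-route can contain $u$ only if the half-route starts at $z$. In that case, it does so with probability at most $2\eta+\eta$, by~\eqref{eq:survive} and since $u$ is light. Summed over all starting centres, the probability of being at $u$ after any given step of the lazy walk is also at most $3\eta$. Hence,
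\begin{equation}\label{eq:half}
\sum_{x\in I}\mathbb P(\text{a half-route from $x$ visits $u$})\le3(L+1)\eta.
\end{equation}
Now, fix a possible half-route $\omega$ from $y$ to $v$, and let $p_\omega$ be its probability. Summed over $x\in I$, the probability that a route from $x$ has the reversal of $\omega$ as its second half equals
\[\sum_{x\in I}\nu_x(v)\cdot\frac{\nu_y(v)}{\nu(v)}\cdot\frac{p_\omega}{\nu_y(v)}=p_\omega.\]
Thus, the second halves satisfy the bound~\eqref{eq:half} too, and the sum in~\ref{C2} is at most $6(L+1)\eta\le3\ell\eta$.

For~\ref{C3}, note that $W$ is symmetric, stochastic and positive semidefinite. Let $f\in\mathbb R^I$ have sum zero, and set $g=\sum_{x\in I}f(x)\mu_x$. Then, $g$ has sum zero, and $\|g\|_2\le\|f\|_2$ because the distributions $\mu_x$ have disjoint supports. Therefore,
\[f^{\top}Wf=\sum_{v\in U}\frac{(P^Lg)(v)^2}{\nu(v)}\le\frac{\lambda^{2L}}{a}\|g\|_2^2\le\eta\|f\|_2^2.\]
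So $W$ differs from the matrix with all entries $1/h$ by at most $\eta$ in operator norm, which implies~\ref{C3}.
\end{proof}

\noindent\emph{Step 3: Selecting an expander.}
Let $\Gamma$ be the graph on $I$ in which two centres are adjacent if they are at distance at most $\ell$ in $G$. Its maximum degree is at most $M=\Delta^{\ell+1}$. Set
\[\beta=\frac1{4(C+1)}\qquad\text{and}\qquad q=\big\lceil(C+1)\log_2(28M^2)+8\beta^{-2}\big\rceil=O(m\Lambda^4).\]
Sample $q$ routes from each centre, all independently. Let $H$ be the graph on $I$ in which two distinct centres are adjacent if they are the endpoints of a sampled route. Note that $H\subseteq\Gamma$. Say that two of the $qh$ sampled routes \emph{clash} if a light vertex of one is within distance $d$ of a light vertex of the other.

\begin{claim}\label{cl:select}
With positive probability, no two routes clash and $H$ is a $C$-expander.
\end{claim}
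\begin{proof}[Proof of Claim~\ref{cl:select}]
We apply Lemma~\ref{lem:LLL}, where $\xi_x$ is the list of routes from $x$. There are three types of bad events. For a fixed centre $x$, we check that each type contributes at most $1/6$ to the sum in~\eqref{eq:LLL}.

An event of the first type says that two given routes clash. Its support consists of their starting centres. Conditionally on one route, there are at most $(\ell+1)\Delta^{d+1}$ vertices within distance $d$ of it. By~\ref{C2}, the expected number of other routes that clash with it is then at most $(\ell+1)\Delta^{d+1}\cdot3q\ell\eta$. Hence, the contribution of these events is at most
\[4q\cdot(\ell+1)\Delta^{d+1}\cdot3q\ell\eta=O(m^4\Lambda^{16}\eta),\]
which is at most $1/6$ by the choice of $c_0$.

An event of the second type is indexed by a set $Y$ which is connected in $\Gamma$ and has size at most $h/4$, together with a subset $X\subseteq Y$ with $|X|\ge|Y|/(C+1)$. It says that all routes from $X$ end in $Y$, and we take $Y$ as its support. By~\ref{C3}, $W(X,Y)/|X|\le1/4+\eta\sqrt{C+1}\le1/2$. By the inequality of arithmetic and geometric means, the event has probability
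\[\prod_{z\in X}W(\{z\},Y)^q\le\Big(\frac{W(X,Y)}{|X|}\Big)^{q|X|}\le2^{-q|Y|/(C+1)}.\]
Summing over $k=|Y|$, the contribution is at most
\[\sum_{k\ge1}M^{2k}\cdot2^k\cdot2^k\cdot2^{-qk/(C+1)}\le\sum_{k\ge1}7^{-k}=\frac16.\]

An event of the third type is indexed by disjoint sets $X,Y\subseteq I$ of size $\lceil\beta h\rceil$. It says that no route from $X$ ends in $Y$, and we take $I$ as its support. By~\ref{C3}, $W(X,Y)\ge\beta h(\beta-\eta)\ge\beta^2h/2$, so the event has probability at most $\exp(-q\beta^2h/2)\le\e^{-4h}$. The contribution is at most $4^h\cdot2^h\cdot\e^{-4h}\le1/6$.

Thus, with positive probability, no bad event occurs. We check that $H$ is then a $C$-expander. Since $\beta\le1/(2C)$, avoiding the events of the third type gives~\ref{A2}. Suppose that a set $X$ with $|X|<h/(2C)$ satisfies $|N_H(X)|<C|X|$. If $|X|>\beta h$, then fewer than $\beta h$ centres lie outside $N_H[X]$, so
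\[|N_H(X)|>h-h/(2C)-\beta h\ge h/2>C|X|,\]
a contradiction. If $|X|\le\beta h$, then $|N_H[X]|<(C+1)|X|\le h/4$. By averaging, some component of $\Gamma[N_H[X]]$ has a vertex set $Y$ with $|Y|\le(C+1)|X\cap Y|$. As $H\subseteq\Gamma$, all routes from $X\cap Y$ end in $Y$. This is an event of the second type, again a contradiction. Hence, \ref{A1} holds.
\end{proof}

\noindent\emph{Step 4: Extracting the cycle.}
Fix routes as in Claim~\ref{cl:select}. By Theorem~\ref{thm:DMMPS}, $H$ has a Hamilton cycle $x_1\ldots x_h$, with indices modulo $h$. Let $\gamma_i$ be a sampled route with endpoints $x_i$ and $x_{i+1}$. Since $h\ge3$, these routes are distinct and any two of them share at most one endpoint. They have the following property.
\begin{enumerate}[label=\textbf{C4}]
\item\label{C4} If $u\in V(\gamma_i)$ and $v\in V(\gamma_j)$ are at distance at most $d$, where $i\ne j$, then $\gamma_i$ and $\gamma_j$ have a common endpoint $z$, and $u,v\in B(z,r)$.
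\end{enumerate}
Indeed, one of $u,v$ is heavy because the routes do not clash. So both lie in $Z_z\subseteq B(z,r)$ for some centre $z$, and~\ref{C1} applies.

Choose paths $Q_1,\ldots,Q_h$ such that, for every $i$,
\begin{itemize}
\item $Q_i$ lies in $G[V(\gamma_i)]$, starts in $B(x_i,r)$ and ends in $B(x_{i+1},r)$, and
\item the last vertex of $Q_{i-1}$ is equal or adjacent to the first vertex of $Q_i$.
\end{itemize}
Such paths exist since $\gamma_i$ connects $x_i$ to $x_{i+1}$. We choose them so that $\sum_i|V(Q_i)|$ is minimal. Then, every $Q_i$ is an induced path with at least two vertices.

Suppose that $u\in V(Q_{i-1})$ and $v\in V(Q_i)$ are equal or adjacent. By~\ref{C4}, $u,v\in B(x_i,r)$, so minimality forces $u$ to be the last vertex of $Q_{i-1}$ and $v$ to be the first vertex of $Q_i$. Moreover, $u\ne v$, as otherwise the same argument would apply to the predecessor of $u$ on $Q_{i-1}$. By~\ref{C4} again, non-consecutive paths are at distance more than $d\ge1$ from each other. Hence, the concatenation of $Q_1,\ldots,Q_h$ is an induced cycle $\cC$.

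This cycle meets every ball $B(x_i,r)$, so it is $3r$-dense. Two of its vertices at distance at most $d$ in $G$ lie on the same path or on consecutive paths, and so they are at distance at most $2\ell+1$ in $\cC$. Since $r=O(m/\eps)$, $\ell=O(m\Delta^3/\eps^3)$ and $m=c_0\log\Lambda$, the theorem follows.
\end{proof}

\section{\texorpdfstring{An obstruction in unbounded degree: proof of Proposition~\ref{prop:example}}{An obstruction in unbounded degree}}\label{sec:example}

As observed in~\cite{Geo26}, a set of small diameter cannot separate two deep parts of the graphs in an asymptotically Hamiltonian family. We construct expanders in which a clique does so.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Set $b=\lceil C\rceil+1$ and take two disjoint complete $b$-ary trees of depth $t$. Let $J$ be the set of their non-leaf vertices, so that $|J|\le2b^t$. Add new vertices to reach a total of $n$, and turn the set $K$ of all leaves and new vertices into a clique. Since $C>1$, we can choose $n=O_C(b^t)$ with
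\[|J|<\min\Big(\frac n{2C},\ \frac n2-\frac n{2C}\Big).\]

First, we check that the resulting graph $G$ is a $C$-expander. Every set of at least $n/(2C)$ vertices meets $K$, which gives~\ref{A2}. For~\ref{A1}, fix $X$ with $|X|<n/(2C)$. If $X\subseteq J$, then its vertices have $b|X|$ children in total, so $|N(X)|\ge(b-1)|X|\ge C|X|$. Otherwise, $N(X)\supseteq K\setminus X$, and $|N(X)|\ge n-|J|-|X|>n/2>C|X|$.

Now, suppose that $R+D<t$ and let $\cC$ be an $R$-dense cycle. It contains vertices $u_1$ and $u_2$ within distance $R$ of the first and the second root, respectively. These vertices lie in different components of $G-K$, and both are at distance at least $t-R>D$ from $K$. Each of the two arcs of $\cC$ between $u_1$ and $u_2$ therefore contains a vertex of $K$; call these vertices $v$ and $w$. They are adjacent in $G$. However, each arc of $\cC$ between $v$ and $w$ contains one of $u_1,u_2$, and thus has diameter more than $D$. Hence, $\cC$ is not $(1,D)$-injective.
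\end{proof}

\end{document}
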